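\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\nn}{\mathbf n}
\newcommand{\zz}{\mathbf z}
\newcommand{\qq}{\mathbf q}
\newcommand{\GG}{\mathbf G}
\newcommand{\LL}{\mathbf L}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Dom}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\IP}{\mathrm{IP}}
\allowdisplaybreaks

\title{Uniform convergence of DSA for high-order DG discretizations\\
of $S_N$ transport, from optically thin to optically thick cells}
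\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper analyzes diffusion synthetic acceleration (DSA) for upwind
discontinuous Galerkin (DG) discretizations of $S_N$ transport in up to three
space dimensions. Earlier convergence rates for this discretization require every
cell to be optically thick. We remove that requirement. On shape-regular curved or
polytopal meshes, we prove that DSA with a modified interior penalty matrix
contracts by a factor of at most $c(1-\gamma/\Lambda)$. Here $c\le1$ is the
scattering ratio, $\Lambda$ is the local contrast of the total opacity, and
$\gamma>0$ is independent of the mean free path, the mesh size, the absorption
and the angular quadrature. For a partial-current diffusion matrix, $\gamma$ is
also independent of the polynomial degree on star-shaped elements and on curved
elements with total-degree spaces. Two examples show that the remaining
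dependence is real: the order $1/\Lambda$ of the spectral gap is attained in two
and three dimensions, and the interior penalty matrix is not robust in the degree.
\end{abstract}

\section{Introduction}

\subsection{Background}

Source iteration for the $S_N$ transport equations stalls when scattering
dominates and the mean free path $\varepsilon$ is small. DSA follows each
transport sweep by a diffusion solve. For an infinite homogeneous medium, Fourier
analysis of the undiscretized iteration gives the rate $0.2247c$ at every optical
thickness \cite{AL}. For discrete problems the outcome depends on how the
diffusion equation is discretized. Standard choices for DG transport are the
discontinuous $P_1$ equations \cite{WWM02} and the modified interior penalty
(MIP) form \cite{WR}. The evidence that they work at all optical thicknesses
comes from Fourier analysis and computation \cite{WWM02,WR,CEMPa}.

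Haut, Southworth, Maginot and Tomov \cite{HSMT} gave a rigorous analysis for
high-order DG on curved meshes. Their main theorem says that, on a fixed finite
element space, a symmetric interior penalty (SIP) matrix $D_\varepsilon$
preconditions the transport operator to $I+\mathcal O(\varepsilon)$. Calloo,
Evans, Madiot and Pryer \cite{CEMPb} made this quantitative for constant
coefficients on polytopal meshes. They bound the contraction factor by a multiple
of the cell Knudsen number $\max_\kappa r^2/(\sigma h_\kappa)$, provided that this
number is small. Here $r$ is the degree, $\sigma$ the total opacity and $h_\kappa$
the element diameter. Both results cease to apply under refinement in $h$ or $r$,
or as soon as one cell is thin. Schlottbom \cite{Sch} proved the rate $0.2247c$
for all coefficients and meshes, but in slab geometry and for conforming
even-parity discretizations. In several dimensions, Warsa, Wareing and Morel
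\cite{WWM04} observed that DSA degrades at material discontinuities.

\subsection{Outline of contributions}

One would like to know that the DSA contraction factor stays away from one,
whatever the mean free path, mesh size, degree, quadrature and coefficients. We
prove this for coefficients of bounded local contrast $\Lambda$, and disprove it
without that restriction.

Theorem~\ref{th:IP} extends the SIP theorem of \cite{HSMT} to all optical
thicknesses. The matrix used there equals that of \cite{HSMT} when the cells are
thick. Theorem~\ref{th:PC} treats a partial-current matrix, for which the bound is
in addition uniform in the degree (except on curved tensor-product elements) and
needs neither a conforming nor a locally quasi-uniform mesh. Thin and thick cells
may be mixed freely in both theorems. Theorem~\ref{th:sharp} shows that the
spectral gap can be as small as $C/\Lambda$, matching the lower bound, and that
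the interior penalty gap can be as small as $Cr^{-1/2}$.

The proofs do not expand in $\varepsilon$. We write the sweep and the diffusion
solve as quadratic energies, and compare both with one mesh-free quantity: the
cost of approximating the scalar flux by an $H^1_0$ function at the scale of the
mean free path. Section~\ref{sec:disc} sets up the discretization,
Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves the
upper bounds, and Section~\ref{sec:examples} gives the examples. The element
estimates are proved in the Appendix.

\section{High-order DG discretization of $S_N$ transport and the DSA iteration}
\label{sec:disc}

\subsection{DG discretization}

Let $\Dom\subset\R^d$, $d\le3$, be a bounded Lipschitz domain. Consider
\[
\Om\cdot\nabla\psi_{\Om}+\sigma\psi_{\Om}=\sigma_s\av{\psi}+q_{\Om}
\quad\text{in }\Dom,
\]
with prescribed inflow. The total opacity $\sigma$ is measurable and lies between
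two positive constants, and $0<\sigma_s\le c\,\sigma$ with $c\le1$. The scaling of
\cite{HSMT} is $\sigma=\sigma_t/\varepsilon$ and
$\sigma-\sigma_s=\varepsilon\sigma_a$. The bracket $\av{\cdot}$ is an average,
with positive weights, over finitely many ordinates $\Om\in\R^d$, $|\Om|\le1$
(projected directions if $d<3$). We assume that it is invariant under
$\Om\mapsto-\Om$ and that $\av{\Om\Om^T}=\frac13I$.

Partition $\Dom$ into finitely many Lipschitz elements $\kappa$ of diameter
$h_\kappa$. Let $\U=\prod_\kappa\U(\kappa)$, where each
$\U(\kappa)\subset H^1(\kappa)$ has finite dimension. Let $\F$ be the union of the
interior and boundary faces. On a face with normal $\nn$ pointing from $\kappa$ to
$\kappa'$, put $\jump u=u_\kappa-u_{\kappa'}$ and
$\{u\}=\frac12(u_\kappa+u_{\kappa'})$. On $\partial\Dom$ the normal is outward and
$u_{\kappa'}=0$. Derivatives are taken elementwise. We write $(\cdot,\cdot)$ for
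the $L^2(\Dom)$ product and $(u,v)_\sigma=(\sigma u,v)$. A subscript $\kappa$ or
$\partial\kappa$ on a norm or product gives the set of integration.

For piecewise $H^1$ functions $u$ and vector fields $\zz$, define
\begin{equation}\label{eq:b}
b(u,\zz)=(\nabla u,\zz)-\int_\F\jump u\{\zz\cdot\nn\}
=-(u,\nabla\cdot\zz)+\int_\F\{u\}\jump{\zz\cdot\nn}.
\end{equation}
The two expressions agree by integration by parts. The upwind form is
\begin{equation}\label{eq:a}
a_{\Om}(u,v)=b(u,\Om v)+j_{\Om}(u,v),\qquad
j_{\Om}(u,v)=\frac12\int_\F|\Om\cdot\nn|\jump u\jump v .
\end{equation}
We identify bilinear forms on $\U$ with operators through $(\cdot,\cdot)_\sigma$,
which also defines adjoints and operator norms. Then $a_{\Om}$ corresponds to
$A_{\Om}=K_{\Om}+J_{\Om}$, where $J_{\Om}\ge0$ represents $j_{\Om}$ and $K_{\Om}$
is skew-adjoint by \eqref{eq:b}. In particular $A_{-\Om}=A_{\Om}^*$. Let $\Sigma$
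represent $(\sigma_su,v)$, so that $0<\Sigma\le cI$. The discrete scalar flux
solves
\[
(I-S)\varphi=s,\qquad S=T\Sigma,\qquad T=\av{(I+A_{\Om})^{-1}}=T^*,
\]
where $s$ contains the source and the inflow data. As in the SIP theorem of
\cite{HSMT} and in \cite{CEMPb}, the directional problems are solved exactly.

\subsection{Useful identities}

Define the \emph{transport energy} $E(\varphi)=((I-T)\varphi,\varphi)_\sigma$. Put
$\psi_{\Om}=(I+A_{\Om})^{-1}\varphi$ and
$f_{\Om}=\varphi-\psi_{\Om}=A_{\Om}\psi_{\Om}$. Since
$(\varphi,f_{\Om})_\sigma=\|f_{\Om}\|_\sigma^2+a_{\Om}(\psi_{\Om},\psi_{\Om})$,
\begin{equation}\label{eq:E1}
E(\varphi)=\av{\|f_{\Om}\|_\sigma^2+j_{\Om}(\psi_{\Om},\psi_{\Om})}.
\end{equation}
For a symmetric form $D\ge0$ on $\U$, put $T_D=(I+D)^{-1}$ and
\begin{equation}\label{eq:ED}
E_D(\varphi)=((I-T_D)\varphi,\varphi)_\sigma
=\min_{u\in\U}\big\{\|\varphi-u\|_\sigma^2+D(u,u)\big\}.
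\end{equation}
The transport energy is an average of such minima. Indeed, with $R=I+J_{\Om}$ and
$K=K_{\Om}$, the symmetric part of $(R+K)^{-1}$ is $(R+K)^{-1}R(R-K)^{-1}$, and
its inverse is $R+K^*R^{-1}K$. Hence
\begin{equation}\label{eq:E2}
E(\varphi)=\av{E_{B_{\Om}}(\varphi)},\qquad
B_{\Om}=J_{\Om}+K_{\Om}^*(I+J_{\Om})^{-1}K_{\Om},
\end{equation}
and
\begin{equation}\label{eq:B}
B_{\Om}(u,u)=j_{\Om}(u,u)+\max_{v\in\U}
\big\{2b(u,\Om v)-\|v\|_\sigma^2-j_{\Om}(v,v)\big\}.
\end{equation}

\subsection{The DSA iteration}

Let $D\ge0$ discretize $-\nabla\cdot(3\sigma)^{-1}\nabla$. One DSA step is
\[
\varphi^{k+1/2}=S\varphi^k+s,\qquad
\varphi^{k+1}=\varphi^{k+1/2}
+(D+I-\Sigma)^{-1}\Sigma\,(\varphi^{k+1/2}-\varphi^k).
\]
The error is multiplied by $I-\mathcal P$, where the preconditioned operator is
\[
\mathcal P=\big(I+(D+I-\Sigma)^{-1}\Sigma\big)(I-S)
=(I-T_D\Sigma)^{-1}(I-T\Sigma).
\]
Let $\rho$ be the spectral radius of $I-\mathcal P$. The next lemma is the
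counterpart of the min--max principle in \cite[Section 3]{Sch}.

\begin{lemma}\label{lem:red}
Suppose that $I-S$ is invertible and $\gamma_0E_D\le E\le\gamma_1E_D$, where
$0\le\gamma_0\le1\le\gamma_1$. Then the iteration is well defined, and
$\mathcal P$ is self-adjoint for the norm
$\|v\|_*^2=((\Sigma-\Sigma T_D\Sigma)v,v)_\sigma$, so that
$\|I-\mathcal P\|_*=\rho$. The eigenvalues of $I-\mathcal P$ lie in
$[-c(\gamma_1-1),\,c(1-\gamma_0)]$. If $\sigma_s=\sigma$, then
$\rho\ge1-E(\varphi)/E_D(\varphi)$ for every $\varphi\ne0$.
\end{lemma}

\begin{proof}
The operator $\Sigma^{-1}-T=(\Sigma^{-1}-I)+(I-T)$ is nonnegative and invertible,
and $\Sigma^{-1}-T_D\ge\gamma_1^{-1}(\Sigma^{-1}-T)$. So $\Sigma^{-1}-T_D$ is
positive definite, and $D+I-\Sigma=(I+D)(\Sigma^{-1}-T_D)\Sigma$ is invertible.
We have $I-\mathcal P=\Sigma^{-1}(\Sigma^{-1}-T_D)^{-1}(T-T_D)\Sigma$. This is
self-adjoint for $\|\cdot\|_*$, and its Rayleigh quotient at $\Sigma^{-1}\varphi$
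is
\[
\frac{E_D(\varphi)-E(\varphi)}
{E_D(\varphi)+((\Sigma^{-1}-I)\varphi,\varphi)_\sigma}.
\]
The denominator is at least $E_D(\varphi)/c$, because
$E_D(\varphi)\le\|\varphi\|_\sigma^2$. It equals $E_D(\varphi)$ if $\Sigma=I$.
\end{proof}

\section{DSA preconditioners for all optical thicknesses}\label{sec:results}

\subsection{The preconditioners and statement of the theorems}

On $\F$ let $\alpha=\frac12\av{|\Om\cdot\nn|}$. Since
$\av{(\Om\cdot\nn)^2}=\frac13$, we have $\frac16\le\alpha\le\frac12$. Define
$\GG u,\LL u\in\U^d$ by
\[
(\GG u,\zz)_\sigma=(\nabla u,\zz),\qquad
(\LL u,\zz)_\sigma=\int_\F\jump u\{\zz\cdot\nn\}\qquad(\zz\in\U^d).
\]
Let $\lambda_\kappa=\max_{0\ne v\in\U(\kappa)}
\|v\|_{\partial\kappa}^2/\|v\|_{\sigma,\kappa}^2$. On a face between $\kappa$ and
$\kappa'$ put $\mu=(\lambda_\kappa+\lambda_{\kappa'})/12$, with
$\lambda_{\kappa'}=0$ on $\partial\Dom$. The \emph{interior penalty form} is
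\begin{equation}\label{eq:IP}
D_\IP(u,u)=\int_\F\max\{\alpha,4\mu\}\jump u^2
+\frac13\|\GG u\|_\sigma^2-\frac23(\GG u,\LL u)_\sigma .
\end{equation}
When $4\mu\le\alpha$, the form $D_\IP+I-\Sigma$ is $\varepsilon D_\varepsilon$,
the SIP matrix of \cite{HSMT} built from the upwind form \eqref{eq:a}. The
\emph{partial-current form} is
\begin{equation}\label{eq:PC}
D_\PC(u,u)=\int_\F\alpha\jump u^2+\max_{\zz\in\U^d}
\Big\{2b(u,\zz)-3\|\zz\|_\sigma^2-\int_\F\frac{\jump{\zz\cdot\nn}^2}{4\alpha}\Big\}.
\end{equation}
Inverting $D_\PC+I-\Sigma$ means solving a sparse mixed DG system for a scalar
flux and a current. There is no penalty parameter to choose.

Cell thickness is measured by
\[
\eta=\max\Big\{\max_{\Om}\|A_{\Om}\|,\ \max_\kappa\lambda_\kappa\Big\}.
\]
On the usual elements, inverse inequalities give
$\eta\le C\max_\kappa r^2/(h_\kappa\inf_\kappa\sigma)$. The bounds that do not
involve $\eta$ use the next two definitions. We write $\mathbb P_r$ and
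$\mathbb Q_r$ for the polynomials of total and of coordinate degree at most $r$.

\begin{definition}\label{def:adm}
Fix $\vartheta\in(0,1)$ and integers $g,r_0\ge1$. Let $\hat\kappa$ be the
reference simplex or cube. Call a smooth map $F:\hat\kappa\to\R^d$ \emph{regular}
if there is a constant invertible matrix $A$ with $|A||A^{-1}|\le1/\vartheta$ such
that $Y=A^{-1}\nabla F$ satisfies $|Y|\le1/\vartheta$ and
$\xi\cdot Y\xi\ge\vartheta|\xi|^2$ on $\hat\kappa$, for all $\xi\in\R^d$. An
element is \emph{admissible} if it is of one of the following types.
\begin{itemize}
\item[(E1)] $\kappa$ is star-shaped with respect to a ball of radius
$\vartheta h_\kappa$, and $\U(\kappa)$ is $\mathbb P_r$ or $\mathbb Q_r$ in some
affine coordinates, with any $r\ge0$. The faces may be curved and arbitrarily many.
\item[(E2)] $\kappa=F(\hat\kappa)$ for a regular polynomial map $F$ of degree at
most $g$, and $\U(\kappa)=\mathbb P_r\circ F^{-1}$, with any $r\ge1$.
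\item[(E3)] $\kappa=F(\hat\kappa)$ for a regular map $F$, and
$\U(\kappa)=\mathbb Q_r\circ F^{-1}$, with $1\le r\le r_0$.
\end{itemize}
Type and degree may change from one element to the next.
\end{definition}

A regular map need not be nearly affine. For example, any uniform bound
$|A^{-1}\nabla F-I|\le\theta<1$ gives the conditions on $Y$.

\begin{definition}\label{def:con}
The opacity has \emph{local contrast} at most $\Lambda\ge1$ if there is a
$1$-Lipschitz function $\ell$ on $\R^d$, lying between two positive constants,
such that $\sup_\kappa\ell\le2\inf_\kappa\ell$ on each element and
\[
\Lambda^{-1/2}\le\sigma\ell\le\Lambda^{1/2}\quad\text{in }\Dom .
\]
\end{definition}

A constant $\ell$ shows that $\Lambda=\sup\sigma/\inf\sigma$ is always allowed.
This number does not depend on $\varepsilon$, and no smoothness of $\sigma$ is
needed. If the mean free path $1/\sigma$ is $1$-Lipschitz and varies by at most a
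factor of two on each element, then $\Lambda=1$ is allowed, however large the
global contrast.

\begin{theorem}[Partial-current DSA]\label{th:PC}
Let $D=D_\PC$.
\begin{itemize}
\item[(a)] For any mesh, local spaces and coefficients such that $I-S$ is
invertible, the eigenvalues of $I-\mathcal P$ are nonnegative and
$\rho\le c\,(1-(1+\eta)^{-3})$.
\item[(b)] If all elements are admissible, then $I-S$ is invertible and
\[
\|I-\mathcal P\|_*=\rho\le c\,\Big(1-\frac\gamma\Lambda\Big),
\]
where $\gamma>0$ depends only on $\Dom$, $\vartheta$, $g$ and $r_0$.
\end{itemize}
\end{theorem}

Thus $\gamma$ does not depend on $\varepsilon$, the element sizes, the absorption,
the quadrature, or the degrees on elements of types (E1) and (E2). The condition
number of $\mathcal P$ in $\|\cdot\|_*$ is at most $\Lambda/\gamma$.

\begin{theorem}[Interior penalty DSA]\label{th:IP}
Let $D=D_\IP$.
\begin{itemize}
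\item[(a)] For any mesh, local spaces and coefficients such that $I-S$ is
invertible and $\eta\le\frac14$, the penalty in \eqref{eq:IP} equals $\alpha$ and
$\|I-\mathcal P\|_*=\rho\le3c\eta$.
\item[(b)] If all elements are admissible, then for every value of $\eta$,
\[
\|I-\mathcal P\|_*=\rho\le c\,\Big(1-\frac{\gamma'}\Lambda\Big).
\]
Here $\gamma'>0$ depends only on $\Dom$, $\vartheta$, an upper bound for $g$ and
the degrees, and an upper bound for the ratio of the diameters of neighboring
elements.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness]\label{th:sharp}
Let $\sigma_s=\sigma$.
\begin{itemize}
\item[(a)] Let $d\in\{2,3\}$, and fix a quadrature with $\Omega_2\ne0$ for every
ordinate. For each even integer $\Lambda\ge2$ there are a uniform $\mathbb Q_5$
mesh of $(0,1)^d$ and an opacity with values in $\{1,\Lambda\}$ such that, for
both $D_\PC$ and $D_\IP$,
\[
\frac1{C\Lambda}\le1-\rho\le\frac C\Lambda ,
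\]
with $C$ independent of $\Lambda$.
\item[(b)] Let $\Dom$ be the unit disc, meshed by one element with
$\U=\mathbb P_r$, $r\ge1$, and let $\sigma=r^{3/2}$. Then
$\rho\ge1-Cr^{-1/2}$ for $D_\IP$, with an absolute constant $C$.
\end{itemize}
\end{theorem}

In (b) the element has type (E1) and $\Lambda=1$, so $D_\PC$ converges uniformly
in $r$ on the same problems. The loss in (a) cannot occur in one dimension:

\begin{proposition}\label{prop:slab}
Let $d=1$, $D=D_\PC$, and let $I-S$ be invertible. For any mesh, local spaces and
coefficients, $\rho\le c\,(1-3\av{|\Om|}^2)$. The bound is $c/4$ if the quadrature
integrates $|\Om|$ exactly.
\end{proposition}

\subsection{Connection to previous work}

\subsubsection{The modified interior penalty preconditioner}
Raising the penalty in thin cells, as in \eqref{eq:IP}, is the idea of Wang and
Ragusa \cite{WR}. For elements of type (E1) and piecewise constant $\sigma$ we
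have $\GG u=\nabla u/\sigma$, and \eqref{eq:IP} is their MIP form with a specific
penalty constant. The proof of Theorem~\ref{th:IP}(b) allows any penalty between
$\max\{\alpha,4\mu\}$ and a fixed multiple of it. Theorem~\ref{th:IP}(a) is an
energy-norm version of the result of \cite{HSMT} with an explicit constant. For
constant coefficients on polytopal meshes, a bound of this order is due to
\cite{CEMPb}. The main new statement is part (b), which covers the range where
\cite{HSMT} offers a heuristic argument and \cite{CEMPb} does not apply.

\subsubsection{The partial-current preconditioner}
We claim no novelty for the matrix \eqref{eq:PC}. For $\alpha=\frac14$ its face
terms come from upwinding the Marshak partial currents
$u/4\pm\mathbf J\cdot\nn/2$, in the manner of the discontinuous $P_1$ equations
\cite{WWM02}. On interior faces it uses the fluxes of the hybridizable local DG
method \cite{CGL} with stabilization $2\alpha$. Convergence at the rate $c$ is
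known for even-parity Galerkin schemes \cite{PS}. Proposition~\ref{prop:slab}
carries the $c/4$ bound of \cite{Sch} over to upwind DG, using the angular weight
found there. Theorem~\ref{th:sharp}(a) proves and quantifies the degradation
reported in \cite{WWM04}.

\subsubsection{Sources of the techniques}
In Lemma~\ref{lem:lower} we test the first angular moment of the equation with the
gradient of a regularized density. This device is familiar from hypocoercivity
\cite{DMS}. Degree-optimal trace estimates for the $L^2$ projection are known on
cubes and simplices \cite{HSS,Ch,MW}; the Appendix gives a short proof for
star-shaped elements. On curved elements we conjugate a banded operator by an
exponential weight, as in the Combes--Thomas argument \cite{CT}.

\section{Proofs of main results}\label{sec:proofs}

We write $E_\PC$, $E_\IP$ and $E_0$ for the energies \eqref{eq:ED} of $D_\PC$,
$D_\IP$ and the auxiliary form
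\[
D_0(u,u)=\int_\F\alpha\jump u^2+\frac13\|(\GG-\LL)u\|_\sigma^2 .
\]
Since $K_{\Om}u=\Om\cdot(\GG-\LL)u$, we have
$D_0=\av{J_{\Om}+K_{\Om}^*K_{\Om}}$.

\subsection{Estimates valid on every mesh}

\begin{lemma}\label{lem:alg}
We have $(1+\eta)^{-3}E_0\le E\le E_\PC\le E_0\le\frac43E_\IP$. If
$\eta\le\frac14$, then $4\mu\le\alpha$ and $(1-\eta)E_0\le E_\IP\le E_0$.
\end{lemma}

\begin{proof}
Fix $u\in\U$, let $v_{\Om}$ be the maximizers in \eqref{eq:B}, and put
$\zz=\av{\Om v_{\Om}}\in\U^d$. The Cauchy--Schwarz inequality gives, pointwise,
\[
3|\zz|^2\le\av{v_{\Om}^2},\qquad
\jump{\zz\cdot\nn}^2\le2\alpha\av{|\Om\cdot\nn|\jump{v_{\Om}}^2}.
\]
Also $\av{b(u,\Om v_{\Om})}=b(u,\zz)$ and
$\av{j_{\Om}(u,u)}=\int_\F\alpha\jump u^2$. Therefore
$\av{B_{\Om}}\le D_\PC$. Using the same $u$ in all the minima of \eqref{eq:E2}
gives $E\le E_\PC$. Dropping the last term of \eqref{eq:PC} gives
$D_\PC\le D_0$.

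The operators $J_{\Om}$ and $K_{\Om}$ have norm at most $\eta$. Hence
$B_{\Om}\ge(1+\eta)^{-1}(J_{\Om}+K_{\Om}^*K_{\Om})$ and
$I+B_{\Om}\le(1+\eta)^2I$. It follows that
\[
E(\varphi)=\av{(B_{\Om}(I+B_{\Om})^{-1}\varphi,\varphi)_\sigma}
\ge(1+\eta)^{-3}D_0(\varphi,\varphi)\ge(1+\eta)^{-3}E_0(\varphi).
\]

Next, $(\LL u,\zz)_\sigma\le\frac12\sum_\kappa\lambda_\kappa^{1/2}
\|\jump u\|_{\partial\kappa}\|\zz\|_{\sigma,\kappa}$, so
$\frac13\|\LL u\|_\sigma^2\le\int_\F\mu\jump u^2$. With
$\varpi=\max\{\alpha,4\mu\}$, completing the square in \eqref{eq:IP} gives
\begin{equation}\label{eq:IPb}
\int_\F(\varpi-\mu)\jump u^2\le
D_\IP(u,u)-\tfrac13\|(\GG-\LL)u\|_\sigma^2\le\int_\F\varpi\jump u^2 .
\end{equation}
Since $\varpi-\mu\ge\frac34\alpha$, we get $D_\IP\ge\frac34D_0$. Finally,
$\mu\le\eta/6\le\eta\alpha$. If $\eta\le\frac14$, then $\varpi=\alpha$ and
$(1-\eta)D_0\le D_\IP\le D_0$. By \eqref{eq:ED}, $D\ge tD'$ with $t\le1$ implies
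$E_D\ge tE_{D'}$, which completes the proof.
\end{proof}

\subsection{Estimates on admissible elements}

In this subsection all elements are admissible, and $C$ depends only on $\Dom$,
$\vartheta$, $g$ and $r_0$ unless stated otherwise. The geometry enters through
the following lemma, proved in the Appendix. The seminorm in it controls the part
of $\nabla v$ that leaves the finite element space. It vanishes for type (E1).

\begin{lemma}\label{lem:el}
On an admissible element $\kappa$ there are a linear projection $\Pi$ onto
$\U(\kappa)$, a length $0<\delta\le Ch_\kappa$ and a seminorm $|\cdot|_\kappa$ on
$\U(\kappa)$ with the following properties. Let $w\in H^1(\kappa)$, $e=w-\Pi w$
and $v\in\U(\kappa)$.
\begin{itemize}
\item[(i)] $\|e\|_\kappa\le C\|w-v\|_\kappa$,\quad
$\|e\|_\kappa\le C\delta\|\nabla w\|_\kappa$,\quad
$\|e\|_{\partial\kappa}^2\le C\|e\|_\kappa\|\nabla w\|_\kappa$.
\item[(ii)] $|(\partial_iv,e)_\kappa|\le C|v|_\kappa\|e\|_\kappa$ for all $i$, and
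$|v|_\kappa\le C\delta^{-1}\|v\|_\kappa$.
\item[(iii)] There is $\zz\in\U(\kappa)^d$, depending on $v$, such that
\[
|v|_\kappa^2\le C(\nabla v,\zz)_\kappa,\qquad
\|\zz\|_\kappa+\delta^{1/2}\|\zz\|_{\partial\kappa}\le C|v|_\kappa,\qquad
|(\partial_iv',z_k)_\kappa|\le C|v'|_\kappa|v|_\kappa
\]
for all $v'\in\U(\kappa)$ and all $i,k$.
\end{itemize}
\end{lemma}

Let $\ell$ be as in Definition~\ref{def:con}, and put $\nu=\Lambda^{1/2}$ and
$\ell_\kappa=\inf_\kappa\ell$. Extend all functions in $\U$ or $H^1_0(\Dom)$ by
zero to $\R^d$. For $w,u\in H^1(\R^d)$ and $\varphi\in\U$, define
\[
N(w)^2=\int_{\R^d}\Big(\frac{|w|^2}\ell+\ell|\nabla w|^2\Big),\qquad
Q(\varphi,u)=\int_{\R^d}\Big(\frac{(\varphi-u)^2}\ell+\ell|\nabla u|^2\Big).
\]
Let $N_\kappa(w)^2$ be the first integral restricted to $\kappa$.

\begin{lemma}\label{lem:lower}
For every $\varphi\in\U$ there is $u\in H^1_0(\Dom)$ with
$Q(\varphi,u)\le C\nu E(\varphi)$.
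\end{lemma}

\begin{proof}
Write $\psi=\psi_{\Om}$ and $f=f_{\Om}=\varphi-\psi$, so that
$a_{\Om}(\psi,v)=(f,v)_\sigma$ for all $v\in\U$. Put
\[
E_\kappa=\av{\|f\|_{\sigma,\kappa}^2
+\int_{\partial\kappa}|\Om\cdot\nn|\jump\psi^2}.
\]
By \eqref{eq:E1}, $\sum_\kappa E_\kappa\le4E(\varphi)$. By
Definition~\ref{def:con},
\begin{equation}\label{eq:f}
\av{\|f\|_\kappa^2}\le2\nu\ell_\kappa E_\kappa,\qquad
\av{\|\sigma f\|_\kappa^2}\le\nu\ell_\kappa^{-1}E_\kappa .
\end{equation}

\emph{Step 1: the seminorm.} Take $\zz$ from Lemma~\ref{lem:el}(iii) with
$v=\varphi|_\kappa$, and extend it by zero. Then
\[
\tfrac13(\nabla\varphi,\zz)_\kappa
=\av{(\Om\cdot\nabla f,\Om\cdot\zz)_\kappa
+(\Om\cdot\nabla\psi,\Om\cdot\zz)_\kappa}.
\]
By (ii) and (iii), the first product on the right is at most
$C\delta^{-1}\|f\|_\kappa|\varphi|_\kappa$. Test the equation for $\psi$ with
$\Om\cdot\zz$. This shows that the second product differs from
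$(\sigma f,\Om\cdot\zz)_\kappa$ by at most
$\int_{\partial\kappa}|\Om\cdot\nn|\,|\jump\psi|\,|\zz|$. Now (iii) and
\eqref{eq:f} give
\[
|\varphi|_\kappa\le C(\nu E_\kappa)^{1/2}
\big(\ell_\kappa^{1/2}\delta^{-1}+\ell_\kappa^{-1/2}+\delta^{-1/2}\big).
\]
The last term in parentheses is the geometric mean of the other two. Since
$|\psi|_\kappa\le|\varphi|_\kappa+C\delta^{-1}\|f\|_\kappa$, we obtain
\begin{equation}\label{eq:semi}
\av{|\psi|_\kappa^2}^{1/2}\le C(\nu E_\kappa)^{1/2}
\big(\ell_\kappa^{1/2}\delta^{-1}+\ell_\kappa^{-1/2}\big).
\end{equation}

\emph{Step 2: a weak bound for $\nabla\varphi$.} We show that
\begin{equation}\label{eq:weak}
|(\varphi,\nabla\cdot\qq)|\le C(\nu E(\varphi))^{1/2}N(\qq)
\qquad\text{for all }\qq\in H^1(\R^d)^d .
\end{equation}
Let $w=\Om\cdot\qq$, and let $e=w-\Pi w$ on each element. By
Lemma~\ref{lem:el}(i),
\begin{equation}\label{eq:e}
\ell_\kappa^{-1/2}\|\Pi w\|_\kappa
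+\big(\ell_\kappa^{1/2}\delta^{-1}+\ell_\kappa^{-1/2}\big)\|e\|_\kappa
+\|e\|_{\partial\kappa}\le CN_\kappa(\qq).
\end{equation}
Cover $\partial\Dom$ by finitely many Lipschitz graphs, and integrate the
derivative of $w^2$ along lines transversal to each graph. This gives
\begin{equation}\label{eq:bd}
\|w\|_{\partial\Dom}^2\le C\int_{\R^d}|w||\nabla w|\le CN(\qq)^2 .
\end{equation}
The second expression in \eqref{eq:b} yields
$b(\psi,\Om w)=-(\psi,\Om\cdot\nabla w)
+\frac12\int_{\partial\Dom}\Om\cdot\nn\,\psi w$. On the other hand,
$b(\psi,\Om w)=(f,\Pi w)_\sigma-j_{\Om}(\psi,\Pi w)+b(\psi,\Om e)$. Hence
\begin{align*}
-(\varphi,\Om\cdot\nabla w)={}&-(f,\Om\cdot\nabla w)+(f,\Pi w)_\sigma
+(\Om\cdot\nabla\psi,e)\\
&-j_{\Om}(\psi,\Pi w)-\int_\F\Om\cdot\nn\,\jump\psi\{e\}
-\frac12\int_{\partial\Dom}\Om\cdot\nn\,\psi w .
\end{align*}
Average over $\Om$. The left side becomes $-\frac13(\varphi,\nabla\cdot\qq)$. The
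three volume terms are at most
$C\sum_\kappa(\nu E_\kappa)^{1/2}N_\kappa(\qq)$ in absolute value. For the first
two this follows from \eqref{eq:f} and \eqref{eq:e}, and for the third from
Lemma~\ref{lem:el}(ii), \eqref{eq:semi} and \eqref{eq:e}. On interior faces
$\jump{\Pi w}=-\jump e$, and on $\partial\Dom$ we have $\jump{\Pi w}=w-e$ and
$\jump\psi=\psi$. So, before averaging, the three face terms are at most
\[
Cj_{\Om}(\psi,\psi)^{1/2}
\Big(\sum_\kappa\|e\|_{\partial\kappa}^2+\|w\|_{\partial\Dom}^2\Big)^{1/2}
\le Cj_{\Om}(\psi,\psi)^{1/2}N(\qq),
\]
by \eqref{eq:e} and \eqref{eq:bd}. With \eqref{eq:E1}, this proves
\eqref{eq:weak}.

\emph{Step 3: choice of $\qq$.} Let $u_*$ minimize $Q(\varphi,\cdot)$ over
$H^1(\R^d)$, let $Q_*$ be the minimum, and put $\qq=\ell\nabla u_*$. The
Euler--Lagrange equation is $\nabla\cdot\qq=(u_*-\varphi)/\ell$. Testing it with
$u_*$ gives $Q_*=-(\varphi,\nabla\cdot\qq)$. The field
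$\tilde\qq=\ell^{1/2}\qq$ satisfies
\[
\nabla\cdot\tilde\qq=\ell^{-1/2}(u_*-\varphi)
+\tfrac12\ell^{1/2}\nabla\ell\cdot\nabla u_*,\qquad
\operatorname{curl}\tilde\qq=\tfrac32\ell^{1/2}\nabla\ell\wedge\nabla u_* .
\]
Since $|\nabla\ell|\le1$, both have squared $L^2(\R^d)$ norm at most $CQ_*$. By
Plancherel's theorem, so does $\nabla\tilde\qq$. Because
$\ell^{1/2}|\nabla\qq|\le|\nabla\tilde\qq|+\frac12\ell^{1/2}|\nabla u_*|$, we get
$N(\qq)^2\le CQ_*$. Then \eqref{eq:weak} gives $Q_*\le C\nu E(\varphi)$.

\emph{Step 4: the boundary values.} Put
$\chi=\min\{1,4\operatorname{dist}(\cdot,\R^d\setminus\Dom)/\ell\}$ and
$u=\chi u_*\in H^1_0(\Dom)$. On the layer $Z=\{x\in\Dom:\chi(x)<1\}$ we have
$|\nabla\chi|\le5/\ell$. Therefore
\[
Q(\varphi,u)\le CQ_*+C\int_Z\frac{u_*^2}\ell .
\]
For $x\in Z$, let $B_x$ be the ball with center $x$ and radius $\ell(x)/2$. On
$B_x$, $\ell$ lies between $\ell(x)/2$ and $3\ell(x)/2$. Moreover, $B_x$ contains
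a ball of radius $\ell(x)/4$ centered on $\partial\Dom$. As $\Dom$ is bounded and
Lipschitz, $|B_x\setminus\Dom|\ge|B_x|/C$. The Poincar\'e inequality and the fact
that $\varphi=0$ outside $\Dom$ give
\[
\int_{B_x}\frac{u_*^2}\ell\le
C\int_{B_x\setminus\Dom}\frac{(\varphi-u_*)^2}\ell
+C\int_{B_x}\ell|\nabla u_*|^2 .
\]
By the Besicovitch covering theorem, a subfamily of these balls with bounded
overlap covers $Z$. Summing over it gives $\int_Zu_*^2/\ell\le CQ_*$.
\end{proof}

\begin{lemma}\label{lem:upper}
For $\varphi\in\U$ and $u\in H^1_0(\Dom)$,
\[
E_\PC(\varphi)\le C\nu Q(\varphi,u),\qquad
E_\IP(\varphi)\le C'\nu Q(\varphi,u),
\]
where $C'$ depends on the quantities listed in Theorem~\ref{th:IP}(b).
\end{lemma}

\begin{proof}
Write $Q=Q(\varphi,u)$, $u_h=\Pi u$ and $e=u-u_h$. Lemma~\ref{lem:el}(i) with
$v=\varphi$ gives $\|e\|_\kappa\le C\|\varphi-u\|_\kappa$ and
$\|e\|_{\partial\kappa}^2\le C\|\varphi-u\|_\kappa\|\nabla u\|_\kappa$. Since
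$\jump{u_h}=-\jump e$ on all of $\F$,
\begin{equation}\label{eq:up1}
\|\varphi-u_h\|_\sigma^2\le C\nu Q,\qquad
\int_\F\big(\jump{u_h}^2+\{e\}^2\big)
\le C\sum_\kappa\|e\|_{\partial\kappa}^2\le CQ .
\end{equation}
Let $\zz\in\U^d$. Use the first expression in \eqref{eq:b} for $u$ and the second
for $e$:
\[
b(u_h,\zz)=(\nabla u,\zz)+(e,\nabla\cdot\zz)-\int_\F\{e\}\jump{\zz\cdot\nn}.
\]
By Lemma~\ref{lem:el}(i) and (ii),
$|(e,\nabla\cdot\zz)_\kappa|\le C\|\nabla u\|_\kappa\|\zz\|_\kappa$. Thus
\begin{equation}\label{eq:up2}
b(u_h,\zz)\le C(\nu Q)^{1/2}\|\zz\|_\sigma
+\int_\F|\{e\}|\,|\jump{\zz\cdot\nn}| .
\end{equation}
Insert this in \eqref{eq:PC} and apply Young's inequality. The two negative terms
absorb all terms in $\zz$, and \eqref{eq:up1} gives
$D_\PC(u_h,u_h)\le C\nu Q$. Taking $u_h$ in \eqref{eq:ED} proves the first claim.

For the second claim, the inverse trace inequality for bounded degree gives
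$\lambda_\kappa\le C'\nu\ell_\kappa/h_\kappa$. Neighbors have comparable
diameters and comparable values of $\ell$, so
$\mu\le C'\nu\ell_\kappa/h_\kappa$ on $\partial\kappa$. By
Lemma~\ref{lem:el}(i),
$\|e\|_{\partial\kappa}^2\le Ch_\kappa\|\nabla u\|_\kappa^2$. Hence
\[
\int_\F\mu\big(\jump{u_h}^2+\{e\}^2\big)\le C'\nu Q .
\]
The definition of $\mu$ gives
$\int_\F\mu^{-1}\jump{\zz\cdot\nn}^2\le24\|\zz\|_\sigma^2$. So \eqref{eq:up2}
implies $b(u_h,\zz)\le C'(\nu Q)^{1/2}\|\zz\|_\sigma$, that is,
$\|(\GG-\LL)u_h\|_\sigma^2\le C'\nu Q$. By \eqref{eq:IPb} and \eqref{eq:up1},
$D_\IP(u_h,u_h)\le C'\nu Q$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:PC}]
For (a), Lemma~\ref{lem:alg} lets us take $\gamma_0=(1+\eta)^{-3}$ and
$\gamma_1=1$ in Lemma~\ref{lem:red}. For (b), suppose first that $E(\varphi)=0$.
By Lemma~\ref{lem:lower}, $\varphi$ is a function in $H^1_0(\Dom)$ with zero
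gradient, so $\varphi=0$. Thus $\Sigma^{-1}-T$ is positive definite and $I-S$ is
invertible. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
$E_\PC\le C\nu^2E=C\Lambda E$. Apply Lemma~\ref{lem:red} with
$\gamma_0=1/(C\Lambda)$ and $\gamma_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:IP}]
For (a), Lemma~\ref{lem:alg} gives $\gamma_0=(1+\eta)^{-3}\ge1-3\eta$ and
$\gamma_1=(1-\eta)^{-1}\le1+\frac43\eta$. For (b),
Lemmas~\ref{lem:alg}, \ref{lem:lower} and~\ref{lem:upper} give
$(C'\Lambda)^{-1}E_\IP\le E\le\frac43E_\IP$. The eigenvalues of $I-\mathcal P$
therefore lie in $[-c/3,\,c(1-1/(C'\Lambda))]$. Take
$\gamma'=\min\{2/3,1/C'\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
Let $m=\av{|\Om|}=2\alpha$ and $\gamma_0=3m^2\le1$. Let $u_{\Om}$ be the
minimizers in \eqref{eq:E2}, and put $u=\av{|\Om|u_{\Om}}/m$. By the
Cauchy--Schwarz inequality,
\[
\gamma_0\|\varphi-u\|_\sigma^2\le\av{\|\varphi-u_{\Om}\|_\sigma^2},\qquad
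\int_\F\alpha\jump u^2\le\av{j_{\Om}(u_{\Om},u_{\Om})}.
\]
Given $z\in\U$, take $v=\gamma_0\operatorname{sign}(\Om)z/m$ in \eqref{eq:B} for
$u_{\Om}$. The average of the expression in braces is at least
\[
2\gamma_0b(u,z)-3\gamma_0\|z\|_\sigma^2
-\gamma_0^2\int_\F\frac{\jump z^2}{4\alpha}.
\]
Since $\gamma_0^2\le\gamma_0\le1$, it follows that
$\av{B_{\Om}(u_{\Om},u_{\Om})}\ge\gamma_0D_\PC(u,u)$. Hence
$E\ge\gamma_0E_\PC$, and Lemma~\ref{lem:red} applies with $\gamma_1=1$.
\end{proof}

\section{Examples of slow convergence}\label{sec:examples}

This section proves Theorem~\ref{th:sharp}. By Lemma~\ref{lem:red}, in each case
it suffices to find $\varphi$ for which $E(\varphi)/E_D(\varphi)$ is small.

\subsection{A layered medium}

The lower bound on $1-\rho$ in part (a) follows from Theorems~\ref{th:PC}
and~\ref{th:IP}. Use cubes of side $h=1/\Lambda$. On the layer $kh<x_2<(k+1)h$,
let $\sigma=1$ if $k$ is even and $\sigma=\Lambda$ if $k$ is odd. Let $\Dom_1$ be
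the union of the even layers, and let
\[
\varphi(x)=\prod_{i=1}^dx_i^2(1-x_i)^2 .
\]

Let $\zeta(x_2)$ be the continuous sawtooth with $\zeta(0)=0$, slope $1$ in the
even layers and slope $-1$ in the odd layers. Then $0\le\zeta\le h$. The function
\[
u_{\Om}=\varphi-\frac\zeta{\Omega_2}\,\Om\cdot\nabla\varphi
\]
belongs to $\U\cap H^1_0(\Dom)$, and
\[
\Om\cdot\nabla u_{\Om}=(1-\zeta')\,\Om\cdot\nabla\varphi
-\frac\zeta{\Omega_2}(\Om\cdot\nabla)^2\varphi .
\]
The first term on the right vanishes in $\Dom_1$. Since $u_{\Om}$ has no jumps,
\eqref{eq:E2} and \eqref{eq:B} give
\[
E(\varphi)\le\av{\|\varphi-u_{\Om}\|_\sigma^2
+\|\sigma^{-1/2}\Om\cdot\nabla u_{\Om}\|^2}
\le C(\Lambda h^2+\Lambda^{-1}+h^2)\le C/\Lambda .
\]

For $t>0$, let $\zz=t\,\partial_1\varphi\,\mathbf e_1$ in $\Dom_1$ and $\zz=0$
elsewhere. Then $\zz\in\U^d$ and $\jump{\zz\cdot\nn}=0$ on all of $\F$. So
$D_\PC(u,u)\ge-2(u,\nabla\cdot\zz)-3\|\zz\|_\sigma^2$ for every $u\in\U$.
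Completing the square in \eqref{eq:ED} and integrating by parts in $x_1$,
\begin{align*}
E_\PC(\varphi)&\ge-2(\varphi,\nabla\cdot\zz)
-\|\sigma^{-1/2}\nabla\cdot\zz\|^2-3\|\zz\|_\sigma^2\\
&=(2t-3t^2)\|\partial_1\varphi\|_{\Dom_1}^2
-t^2\|\partial_1^2\varphi\|_{\Dom_1}^2 .
\end{align*}
The reflection $x_2\mapsto1-x_2$ exchanges even and odd layers, so each integral
over $\Dom_1$ is half the integral over $\Dom$. A small fixed $t$ gives
$E_\PC(\varphi)\ge1/C$. Also $E_\IP\ge\frac34E_\PC$ by Lemma~\ref{lem:alg}. This
proves part (a). \qed

\subsection{High degree on a curved element}

On the unit disc let $\varphi=\operatorname{Re}(x_1+ix_2)^r$. Then
\[
\|\varphi\|^2=\frac\pi{2r+2},\qquad\|\varphi\|_{\partial\Dom}^2=\pi,\qquad
\|\nabla\varphi\|^2=\pi r .
\]
Young's inequality in \eqref{eq:PC} gives
\[
E(\varphi)\le E_\PC(\varphi)\le D_\PC(\varphi,\varphi)
\le2\int_{\partial\Dom}\alpha\varphi^2+\frac{\|\nabla\varphi\|^2}{3\sigma}
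\le\frac{4\pi}3 .
\]
Among polynomials $p$ of degree at most $k$, the maximum of
$p(1)^2/\int_0^1p^2$ is $(k+1)^2$. Testing $\lambda_\kappa$ with $p(|x|^2)$ and
$k=\lfloor r/2\rfloor$ gives $\lambda_\kappa\ge r^2/(2\sigma)=r^{1/2}/2$. By
\eqref{eq:IPb},
\[
D_\IP(u,u)\ge3\mu\|u\|_{\partial\Dom}^2\ge\tfrac18r^{1/2}\|u\|_{\partial\Dom}^2 .
\]
The $L^2$ norms on the disc and on the circle split over angular Fourier modes.
The $\cos r\theta$ component of any $u\in\mathbb P_r$ is a multiple $t\varphi$.
Hence
\[
E_\IP(\varphi)\ge\min_{t\in\R}
\Big\{\frac{\pi r^{3/2}}{2r+2}(1-t)^2+\frac{\pi r^{1/2}}8t^2\Big\}
\ge\frac\pi{12}r^{1/2}.
\]
So $\rho\ge1-16r^{-1/2}$, which proves part (b). \qed

\section{Conclusions}

For upwind DG transport on admissible meshes, DSA converges at a rate independent
of optical thickness and mesh size. The spectral gap is at least a constant times
$1/\Lambda$, and for $d\ge2$ this order cannot be improved for either matrix
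considered here. The partial-current matrix is also robust in the degree on
elements of types (E1) and (E2), whereas the interior penalty matrix in general
is not.

Some questions remain. We have not determined the best constant $\gamma$ for
$d\ge2$. On curved $\mathbb Q_r$ elements, our bound is uniform in everything
else but not in $r$. Finally, the analysis assumes exact directional solves, so
it does not cover the lagged sweeps that \cite{HSMT} uses on meshes with cycles.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:el}]
For $x_0\in\R^d$ and $e\in H^1(\kappa)$, the divergence theorem gives
\begin{equation}\label{eq:rad}
\int_{\partial\kappa}(x-x_0)\cdot\nn\,e^2
=d\|e\|_\kappa^2+2\big(e,(x-x_0)\cdot\nabla e\big)_\kappa .
\end{equation}

\emph{Type (E1).} Let $\Pi$ be the $L^2(\kappa)$ projection, $\delta=h_\kappa$
and $|\cdot|_\kappa=0$. Since $\partial_i$ maps $\U(\kappa)$ into itself, (ii)
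holds, and (iii) holds with $\zz=0$. The first two bounds in (i) are best
approximation and the Poincar\'e inequality. Let $x_0$ be the center of the ball
in (E1), so that $(x-x_0)\cdot\nn\ge\vartheta h_\kappa$ almost everywhere on
$\partial\kappa$. The operator $(x-x_0)\cdot\nabla$ also maps $\U(\kappa)$ into
itself. We may therefore replace $\nabla e$ by $\nabla w$ in \eqref{eq:rad}. This
yields
\[
\vartheta h_\kappa\|e\|_{\partial\kappa}^2
\le d\|e\|_\kappa^2+2h_\kappa\|e\|_\kappa\|\nabla w\|_\kappa
\le Ch_\kappa\|e\|_\kappa\|\nabla w\|_\kappa ,
\]
which is the third bound.

\emph{Reduction for types (E2) and (E3).} The lemma is invariant under dilations,
and a linear map with bounded condition number changes only its constants. So we
may assume $A=I$. Then $F$ is bi-Lipschitz, with constants depending on
$\vartheta$, because $\hat\kappa$ is convex and
$\xi\cdot Y\xi\ge\vartheta|\xi|^2$. The $L^2$ norms of functions, gradients and
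traces on $\kappa$ are thus equivalent to those of their pullbacks, which we mark
by hats. Unlabeled norms and products below are over $\hat\kappa$.

Let $\Pi$ be induced by the $L^2(\hat\kappa)$ projection, and let $\delta=1/r$.
Property (i) follows from the case (E1) on $\hat\kappa$ and the standard bound
$\|\hat e\|\le Cr^{-1}\|\nabla\hat w\|$. (For the latter, extend $\hat w$ to a
cube and truncate its Legendre series.) Changing variables,
\[
(\nabla v,\zz)_\kappa=(M\nabla\hat v,\hat\zz),\qquad M=(\det Y)\,Y^{-T}.
\]
Here $|M|\le C$. With $y=Y^{-1}\xi$,
\[
\xi\cdot M\xi=(\det Y)\,y\cdot Yy\ge\beta|\xi|^2,\qquad\beta=\vartheta^{d+3}.
\]

\emph{Type (E3).} Take $|v|_\kappa=\|\nabla\hat v\|$ and
$\hat\zz=\nabla\hat v\in\mathbb Q_r^d$. Properties (ii) and (iii) follow from the
bounds on $M$ and the equivalence of norms on $\mathbb Q_{r_0}$.

\emph{Type (E2).} Let $\pi_k$ be the $L^2(\hat\kappa)$ projection onto
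$V_k=\mathbb P_k\ominus\mathbb P_{k-1}$. For $t\in(0,1]$, define a symmetric
operator on all polynomials, acting componentwise on vectors, by
\[
X=\sum_{k\ge0}\exp(t(k-r))\,\pi_k .
\]
The entries of $M$ are polynomials of degree at most $m=(d-1)(g-1)$. Hence
$\pi_iM\pi_k=0$ for $|i-k|>m$. So $M=\sum_{|s|\le m}M_s$, where
$M_s=\sum_k\pi_{k+s}M\pi_k$ has norm at most $\sup|M|$, and
$XMX^{-1}=\sum_{|s|\le m}\exp(ts)M_s$. Fix $t$, depending only on $\vartheta$ and
$g$, so that $\|XMX^{-1}-M\|\le\beta/2$. For every polynomial field $\mathbf p$,
\begin{equation}\label{eq:conj}
(XM\mathbf p,X\mathbf p)\ge\tfrac12\beta\|X\mathbf p\|^2,\qquad
\|XM\mathbf p\|\le C\|X\mathbf p\| .
\end{equation}
Define $|v|_\kappa=\|X\nabla\hat v\|$.

If $p\in V_k$, then $(x-x_0)\cdot\nabla p-kp\in\mathbb P_{k-1}$. So the right
side of \eqref{eq:rad} on $\hat\kappa$, with $e=p$, equals $(d+2k)\|p\|^2$.
Taking $x_0$ to be the centroid,
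\begin{equation}\label{eq:top}
\|p\|_{\partial\hat\kappa}^2\le Cr\|p\|^2\qquad(p\in V_k,\ k\le r).
\end{equation}
Let $p\in V_k$ and $p'\in V_i$, with $i,k\le r$. If $i\ge k$, then
$(\partial_jp,p')=0$. If $i<k$, then $(p,\partial_jp')=0$, and \eqref{eq:top}
gives
\[
|(\partial_jp,p')|=\Big|\int_{\partial\hat\kappa}n_j\,p\,p'\Big|
\le Cr\|p\|\|p'\| .
\]
Summing over $i<k\le r$ gives
$\|\pi_i\nabla\hat v\|\le Cr(r-i)^{1/2}\|\hat v\|$. Therefore
\[
|v|_\kappa^2\le Cr^2\|\hat v\|^2\sum_{i<r}(r-i)\exp(-2t(r-i))
\le Cr^2\|\hat v\|^2 ,
\]
which is the second bound in (ii). For the first, note that
$\hat e\perp\mathbb P_r$ and that $X\ge I$ on $V_k$ for $k>r$. By
\eqref{eq:conj},
\[
|(\partial_iv,e)_\kappa|=|((M\nabla\hat v)_i,\hat e)|
\le\|XM\nabla\hat v\|\,\|\hat e\|\le C|v|_\kappa\|e\|_\kappa .
\]

For (iii), take $\hat\zz=X^2\nabla\hat v\in\mathbb P_r^d$. The first and third
bounds follow from \eqref{eq:conj} and the symmetry of $X$. Since $X\le I$ on
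$\mathbb P_r$, we have $\|\hat\zz\|\le|v|_\kappa$. Finally, by \eqref{eq:top},
\[
\|\hat\zz\|_{\partial\hat\kappa}
\le\sum_{k<r}\exp(t(k-r))\,\|\pi_kX\nabla\hat v\|_{\partial\hat\kappa}
\le Cr^{1/2}|v|_\kappa .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~L. Adams and E.~W. Larsen, Fast iterative methods for
discrete-ordinates particle transport calculations, \emph{Prog. Nucl. Energy} 40
(2002), 3--159.

\bibitem{CEMPa} A. Calloo, M. Evans, F. Madiot and T. Pryer, Diffusion synthetic
acceleration for polytopic discretisations of Boltzmann transport,
arXiv:2604.18771, 2026.

\bibitem{CEMPb} A. Calloo, M. Evans, F. Madiot and T. Pryer, Transport-matched
penalties for diffusion synthetic acceleration of polytopic discontinuous
Galerkin discretisations, arXiv:2608.28022, 2026.

\bibitem{Ch} A. Chernov, Optimal convergence estimates for the trace of the
polynomial $L^2$-projection operator on a simplex, \emph{Math. Comp.} 81 (2012),
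765--787.

\bibitem{CGL} B. Cockburn, J. Gopalakrishnan and R. Lazarov, Unified
hybridization of discontinuous Galerkin, mixed, and continuous Galerkin methods
for second order elliptic problems, \emph{SIAM J. Numer. Anal.} 47 (2009),
1319--1365.

\bibitem{CT} J.~M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973),
251--270.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear
kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015),
3807--3828.

\bibitem{HSMT} T.~S. Haut, B.~S. Southworth, P.~G. Maginot and V.~Z. Tomov,
Diffusion synthetic acceleration preconditioning for discontinuous Galerkin
discretizations of $S_N$ transport on high-order curved meshes,
\emph{SIAM J. Sci. Comput.} 42 (2020); arXiv:1810.11082.

\bibitem{HSS} P. Houston, C. Schwab and E. S\"uli, Discontinuous $hp$-finite
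element methods for advection-diffusion-reaction problems,
\emph{SIAM J. Numer. Anal.} 39 (2002), 2133--2163.

\bibitem{MW} J.~M. Melenk and T. Wurzer, On the stability of the boundary trace
of the polynomial $L^2$-projection on triangles and tetrahedra,
\emph{Comput. Math. Appl.} 67 (2014), 944--965.

\bibitem{PS} O. Palii and M. Schlottbom, On a convergent DSA preconditioned
source iteration for a DGFEM method for radiative transfer, arXiv:1907.07399,
2019.

\bibitem{Sch} M. Schlottbom, Uniform convergence of diffusion synthetic
acceleration for heterogeneous slab transport, arXiv:2609.31346, 2026.

\bibitem{WR} Y. Wang and J.~C. Ragusa, Diffusion synthetic acceleration for
high-order discontinuous finite element $S_N$ transport schemes and application
to locally refined unstructured meshes, \emph{Nucl. Sci. Eng.} 166 (2010),
145--166.

\bibitem{WWM02} J.~S. Warsa, T.~A. Wareing and J.~E. Morel, Fully consistent
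diffusion synthetic acceleration of linear discontinuous $S_N$ transport
discretizations on unstructured tetrahedral meshes, \emph{Nucl. Sci. Eng.} 141
(2002), 236--251.

\bibitem{WWM04} J.~S. Warsa, T.~A. Wareing and J.~E. Morel, Krylov iterative
methods and the degraded effectiveness of diffusion synthetic acceleration for
multidimensional $S_N$ calculations in problems with material discontinuities,
\emph{Nucl. Sci. Eng.} 147 (2004), 218--248.

\end{thebibliography}

\end{document}
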